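\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Poisson Statistics for Heavy-Tailed Wigner Matrices:\\
A Proof without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Soshnikov's theorem that the largest eigenvalues of a
Wigner matrix with tail exponent $0<\alpha<2$ are asymptotically Poisson. We keep
the entries that are strictly largest in both their row and their column. The
spectrum of the resulting matrix is explicit, and one application of Jensen's
inequality shows that the rest is negligible.
\end{abstract}

\section{Introduction and Formulation of Results.}

The purpose of this note is to simplify the proof of the Poisson limit theorem at
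the spectral edge of heavy-tailed Wigner matrices. Let $A=(a_{ij})$ be an
$n\times n$ real symmetric or Hermitian random matrix. Its entries $a_{ij}$,
$i<j$, are independent, with a common law that does not depend on $n$ and satisfies
\begin{equation}\label{tail}
G(x)=\Pr(|a_{ij}|>x)=h(x)\,x^{-\alpha},\qquad 0<\alpha<2 .
\end{equation}
Here $h>0$ is slowly varying: $h(tx)/h(x)\to1$ as $x\to\infty$, for each $t>0$.
No centering, symmetry or continuity of the law is assumed. Let $b_n>0$ be such that
\begin{equation}\label{bn}
\frac{n^2}{2}\,G(b_nx)\to x^{-\alpha}\qquad\mbox{for all }x>0,
\end{equation}
for instance $b_n=\inf\{t:G(t)\le 2/n^2\}$. Of the diagonal we ask only that
\begin{equation}\label{diag}
b_n^{-1}\max_i|a_{ii}|\to0\qquad\mbox{in probability.}
\end{equation}
This holds if the diagonal entries have the tail $G$, as in \cite{So2}, or any
tail that is $O(G)$, because $nG(\eps b_n)\to0$ by (\ref{bn}).

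When the entries have light tails, the largest eigenvalue obeys the Tracy--Widom
law (see \cite{So1}, \cite{LY}). Matrices with tails of the type (\ref{tail})
were studied by Cizeau and Bouchaud \cite{CB}, and their limiting spectral
distribution was obtained rigorously by Ben Arous and Guionnet \cite{BG}. The edge
was settled by Soshnikov \cite{So2}. His proof estimates row sums over a range of
scales with Chernoff's inequality, constructs approximate eigenvectors, and
concludes by interlacing. Auffinger, Ben Arous and P\'ech\'e \cite{ABP} extended
the result to centered entries with $2\le\alpha<4$. Band, sparse and sample
covariance matrices are treated in \cite{BP}, \cite{AT} and \cite{HM}.

The simplest earlier proof that we know is contained in the work of Basrak, Cho,
Heiny and Jung on $m$-dependent entries (\cite{BCHJ}, section 4), which develops
the truncation method of \cite{ABP}. For independent entries and $\alpha<2$ it
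comes down to four steps.
\begin{enumerate}
\item[(i)] Cut the entries at the level $\eps b_n$. Show that, outside an event of
small probability, the large ones avoid the diagonal and no two share a row.
\item[(ii)] Bound the Frobenius norm of the small ones through their truncated
second moment, whose size is given by Karamata's theorem.
\item[(iii)] Compare spectra by Weyl's inequality.
\item[(iv)] Remove the cut, letting $\eps\to0$ after $n\to\infty$.
\end{enumerate}
We retain (iii) and the Frobenius norm, and we replace (i), (ii) and (iv) by a
single expectation, computed in Lemma \ref{moment}. The point is to compare each
entry with its neighbours rather than with a level. The entries that beat all
their neighbours never share a row, so there is no exceptional event to estimate.
Any other entry is bounded by the minimum of two independent random variables, and
so has moments of some order above $\alpha$. Hence nothing has to be truncated,
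and Karamata's theorems are not needed.

Denote by $\lambda_1\ge\dots\ge\lambda_n$ the eigenvalues of $b_n^{-1}A$. The
following two theorems are those of \cite{So2}. We prove them for real symmetric
and Hermitian matrices at the same time.

\begin{theorem}\label{first}
Assume (\ref{tail})--(\ref{diag}). Then for every $x>0$
\[
\lim_{n\to\infty}\Pr(\lambda_1\le x)=\exp(-x^{-\alpha}).
\]
\end{theorem}

\begin{theorem}\label{second}
Assume (\ref{tail})--(\ref{diag}). Then the positive eigenvalues of $b_n^{-1}A$
converge in distribution to the Poisson point process on $(0,\infty)$ with
intensity $\rho(x)=\alpha x^{-1-\alpha}$. That is, for disjoint intervals
$I_1,\dots,I_k$ with endpoints in $(0,\infty]$, the counts
$\#\{l:\lambda_l\in I_r\}$, $1\le r\le k$, converge jointly in distribution to
independent Poisson variables with means $\int_{I_r}\rho(x)\,dx$.
\end{theorem}

{\bf Remark 1.} The idea that each large entry $a$ produces the eigenvalues
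$\pm|a|$ is due to Soshnikov \cite{So2}. A comparison of eigenvalues with ordered
entries that is uniform in the index, like Proposition \ref{close} below, appears
for sample covariance matrices in \cite{HM}. Our selection rule is the rule of
locally heaviest edges, known from approximation algorithms for weighted matchings
(Preis \cite{Pr}). A comparison with matrices having one nonzero entry per row is
also used, for self-normalized matrices with slowly varying tails, in \cite{FHH}.
What we have not found elsewhere is the use of this rule in place of truncation
in the present problem, together with the estimate of Lemma \ref{moment}.

\medskip

We write $\|X\|$ for the operator norm. The only spectral theorem that we quote is
Weyl's inequality (\cite{Bh}, Corollary III.2.6): the $l$-th largest eigenvalues
of two Hermitian $n\times n$ matrices $X$ and $Y$ differ by at most $\|X-Y\|$.

Section 2 contains the comparison of eigenvalues with entries and the proof of
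Theorem \ref{first}. In section 3 we deduce Theorem \ref{second} from the same
comparison.

\section{Proof of Theorem 1.1}

For a Hermitian matrix $X=(x_{ij})$, let $e_1(X)\ge e_2(X)\ge\dots$ be its positive
eigenvalues, and let $s_1(X)\ge s_2(X)\ge\dots$ be the numbers $|x_{ij}|$, $i<j$.
Both lists are written with multiplicities and continued by zeros. Put
\[
\Delta(X)=\sup_{l\ge1}|e_l(X)-s_l(X)| .
\]

\begin{proposition}\label{close}
Under (\ref{tail})--(\ref{diag}), $\Delta(b_n^{-1}A)\to0$ in probability.
\end{proposition}

Let $n\ge3$. For $i\ne j$ define
\[
\mu_{ij}=\mu_{ji}=\max_{k\ne i,j}\,\max(|a_{ik}|,|a_{jk}|),
\]
and split $A$ into three Hermitian matrices,
\[
A=D+M+R .
\]
Here $D$ is the diagonal part of $A$, the matrix $M$ holds the off-diagonal entries
with $|a_{ij}|>\mu_{ij}$, and $R=(r_{ij})$ holds those with $|a_{ij}|\le\mu_{ij}$.
The first of our two lemmas is deterministic.

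\begin{lemma}\label{determ}
$\Delta(A)\le\|D\|+2\|R\|$.
\end{lemma}

{\bf Proof.} A row of $M$ cannot contain two nonzero entries, since each would be
strictly larger in modulus than the other. So, up to a permutation of the indices,
$M$ is a direct sum of a zero matrix and of blocks
\[
\begin{pmatrix}0&a_{ij}\\ \overline{a_{ij}}&0\end{pmatrix},
\]
whose eigenvalues are $\pm|a_{ij}|$. Thus $e_l(M)=s_l(M)$ for all $l$. By Weyl's
inequality, after taking positive parts, $|e_l(A)-e_l(M)|\le\|D\|+\|R\|$. Above the
diagonal, the entries of $A$ and $M$ differ by $|r_{ij}|\le\|R\|$. Moving each
number of a list by at most $\|R\|$ moves the $l$-th largest by at most $\|R\|$, so
$|s_l(A)-s_l(M)|\le\|R\|$. The lemma follows. \hfill$\Box$

\begin{lemma}\label{moment}
Let $0<q<p\le\min(2,2q)$, and suppose that $m=\E|a_{12}|^q<\infty$. Then
\[
\E\|R\|^p\le n\,(2nm)^{p/q}.
\]
\end{lemma}

{\bf Proof.} For $i\ne j$ we have $|r_{ij}|\le\min(|a_{ij}|,\mu_{ij})$, and therefore
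\[
|r_{ij}|^p\le|a_{ij}|^q\,\mu_{ij}^{\,p-q}.
\]
The two factors are independent. Bounding a maximum by a sum gives
$\E\mu_{ij}^q\le2nm$. Since $0<p/q-1\le1$, Jensen's inequality yields
\[
\E|r_{ij}|^p\le m\,(\E\mu_{ij}^q)^{p/q-1}\le m\,(2nm)^{p/q-1}.
\]
Finally, as $p\le2$,
\[
\|R\|^p\le\Big(\sum_{i\ne j}|r_{ij}|^2\Big)^{p/2}\le\sum_{i\ne j}|r_{ij}|^p ,
\]
and the sum has fewer than $n^2$ terms. \hfill$\Box$

\medskip

{\bf Proof of Proposition \ref{close}.} Since $G$ is monotone and
$G(2x)/G(x)\to2^{-\alpha}$, we have $G(x)=x^{-\alpha+o(1)}$ as $x\to\infty$.
Hence $\E|a_{12}|^q<\infty$ for all $0<q<\alpha$, and $b_n=n^{2/\alpha+o(1)}$ by
(\ref{bn}).

Take $p=\min(2,3\alpha/2)$, so that $\alpha<p<2\alpha$. The strict inequalities
\[
p<2q,\qquad \frac1p+\frac1q<\frac2\alpha
\]
hold at $q=\alpha$, and thus also for some $q\in(0,\alpha)$. With this $q$,
Lemma \ref{moment} gives
\[
\big(\E\|b_n^{-1}R\|^p\big)^{1/p}\le n^{1/p+1/q-2/\alpha+o(1)}\to0 .
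\]
Also $\|b_n^{-1}D\|\to0$ in probability by (\ref{diag}). Now apply
Lemma \ref{determ}. \hfill$\Box$

\medskip

From here on $e_l$, $s_l$ and $\Delta$ refer to the matrix $b_n^{-1}A$, and
$N=n(n-1)/2$. By (\ref{bn}), for $x>0$,
\[
\Pr(s_1\le x)=\big(1-G(b_nx)\big)^N\to\exp(-x^{-\alpha}).
\]
By Proposition \ref{close}, $e_1=\max(\lambda_1,0)$ has the same continuous limit
law as $s_1$. This proves Theorem \ref{first}.

\medskip

{\bf Remark 2.} The proof also gives a rate. Suppose that the diagonal entries have
the tail $G$, so that $\E\|D\|^q\le nm$. Take $p=\min(2,2q)$ in Lemma \ref{moment},
with $q<\alpha$ close to $\alpha$. Then $n^{\kappa}\Delta\to0$ in probability for every
$\kappa<\min\big(\frac1{2\alpha},\frac1\alpha-\frac12\big)$.

\section{Proof of Theorem 1.2}

What remains is the classical Poisson limit for independent variables and its
transfer to the eigenvalues. For an interval $I$ with endpoints in $(0,\infty]$, put
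\[
K(I)=\#\{l:s_l\in I\},\qquad L(I)=\#\{l:e_l\in I\}=\#\{l:\lambda_l\in I\}.
\]
The variable $K(I)$ counts how many of the $N$ i.i.d. variables $b_n^{-1}|a_{ij}|$,
$i<j$, fall in $I$. By (\ref{bn}), $\E K(I)\to\int_I\rho$. It does not matter whether
$I$ contains its endpoints, because the limit in (\ref{bn}) is continuous. So for
disjoint $I_1,\dots,I_k$ and $z_1,\dots,z_k\in[0,1]$,
\[
\E\prod_{r=1}^k z_r^{K(I_r)}
=\Big(1+\frac1N\sum_{r=1}^k(z_r-1)\,\E K(I_r)\Big)^N
\to\prod_{r=1}^k\exp\Big((z_r-1)\int_{I_r}\rho\Big).
\]
Thus the $K(I_r)$ converge jointly to the required independent Poisson variables,
and it suffices to show that $\Pr(L(I)\ne K(I))\to0$ for each $I$.

If $L(I)\ne K(I)$, then for some $l$ exactly one of $e_l$ and $s_l$ lies in $I$.
This $s_l$ is within distance $\Delta$ of a finite endpoint $x$ of $I$. Hence, for
every $\eps>0$ smaller than the left endpoint of $I$,
\[
\Pr(L(I)\ne K(I))\le\Pr(\Delta>\eps)+\sum_x\E K([x-\eps,x+\eps]),
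\]
where $x$ runs over the finite endpoints of $I$. By Proposition \ref{close}, the
right side tends to $\sum_x\int_{x-\eps}^{x+\eps}\rho$, which is arbitrarily small.
This proves Theorem \ref{second}.

\medskip

{\bf Remark 3.} The formulation in terms of order statistics given in \cite{So2}
follows as well. Fix $k$. Since $\int_0^\infty\rho=\infty$, Theorem \ref{second}
shows that $\lambda_k>0$ with probability tending to one. Proposition \ref{close}
then gives $\lambda_l-s_l\to0$ in probability for all $l\le k$. Including the
diagonal entries in the list $(s_l)$ changes each term by at most $b_n^{-1}\|D\|$,
which is negligible. For the negative eigenvalues, replace $A$ by $-A$.

\end{document}
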